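# Path superposition of antiferromagnetic correlations at all distances in driven Rydberg arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

How correlations spread from a product state is a central question for quantum simulators. Low-order expansions and small-system numerics have suggested that the antiferromagnetic correlation between two driven Rydberg atoms is a sum over the shortest paths joining them. For small pulse area $\Omega T$, we prove this law for every graph, distance $R$ and drive protocol, with an error bound uniform in system size and interaction strength. For negative detuning and a fixed short time, we show that the correlation is an exact sum over walks with definite signs. On hypercubic arrays it is then strictly staggered at all distances and equals the shortest-path sum up to a factor $e^{O(R\Omega^2T^2)}$. After a sudden quench it decays as $e^{-2R\ln R+O(R)}$. We also find the order at which paths interfere, which is set by the shortest loop, and derive closed forms valid for every $R$.

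## 1 Introduction

The growth of correlations after a quench is a basic probe of nonequilibrium many-body physics. Lieb–Robinson bounds limit this growth [1,2] and can be refined using paths on the interaction graph [3,4]. Cluster expansions control short-time expectation values [5] and, under a loop-decay hypothesis, corrections to tree approximations [6]. These methods bound correlations from above. They do not give the sign or actual size of a correlation between distant sites.

Rydberg arrays allow such correlations to be measured in many geometries [7,8]. From symbolic expansions, Lienhard et al. [7] found that the correlation at distance $R$ starts at order $T^{4R+2}$, with a coefficient that counts linking paths. Wang et al. extended the expansion [9] and then proposed a superposition law for nonuniform arrays: the correlation is the sum of the contributions of all shortest paths [10]. Their evidence is a second-order Magnus expansion for $R\le2$ and numerics up to $R=4$. Later expansions also concern small $R$ [11]. These works give no error bound, and agreement at leading order for each $R$ says nothing about large $R$ at a fixed time.

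Here we prove the law and determine its accuracy. Theorem 1 covers all graphs and protocols. Our main results, Theorems 2 and 3, give two-sided bounds over a time interval that does not shrink with distance or system size. Theorem 4 shows that paths dressed by their surroundings add up far more accurately when short loops are absent.

## 2 Model and Method

### 2.1 The Ising-like Rydberg array

Two-level atoms occupy the vertices of a finite connected graph $G$ with degrees at most $\Delta$, where $\Delta\ge2$. With $\hbar=1$,

$$H(t)=\sum_i\Big[\frac{\Omega_i(t)}2\sigma_i^x-\delta_i(t)n_i\Big]+\sum_{\langle ij\rangle}U_{ij}n_in_j. \tag{1}$$

Here $n_i$ projects on the Rydberg state. The drives are real, bounded and piecewise continuous. As in Ref. [10], only neighbours $i\sim j$ interact.

### 2.2 Quench protocol and correlation function

All atoms start in the ground state. At time $T$ we consider

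$$C_{ab}=\langle n_an_b\rangle-\langle n_a\rangle\langle n_b\rangle$$

for atoms at graph distance $R\ge1$. Let $\Omega=\sup|\Omega_i(t)|$, fix $J\ge\sup|\delta_i(t)|+2\Delta\max|U_{ij}|$, and set

$$\varepsilon=\sinh^2(\Omega T),\qquad \lambda=\min\{1,(JT)^2/2\},\qquad M=2e\Delta\,3^\Delta .$$

Both $\varepsilon$ and $\lambda$ are $O(T^2)$.

To a walk $\omega$ of $|\omega|$ steps from $a$ to $b$ we associate an isolated open chain of $|\omega|+1$ atoms, whose parameters are read along $\omega$. Its exact end-to-end correlation is $C_\omega$. The lowest-order part of $C_\omega$ in the Rabi frequencies, of degree $2|\omega|+2$, is $W_\omega$. We write $\Gamma$ for the set of shortest paths from $a$ to $b$.

### 2.3 Expansion in coherence intervals

We expand in the drive alone, using the blip–sojourn representation of the spin-boson problem [12].

A *history* of an atom consists of $k\ge0$ successive disjoint intervals $I_l=[u^l,v^l]\subset[0,T]$, called *blips*, and occupations $s_1,\dots,s_k\in\{0,1\}$. Put $s_0=0$. Its profile $\bar n(t)$ equals $\frac12$ on the blips, $0$ before the first blip, and $s_l$ in the gap following $I_l$. We write $\eta_i=s_k$ for the final occupation of atom $i$ and $v_i$ for the end of its last blip. Define

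$$d\mu_i=\prod_{l=1}^k\tfrac12\,\Omega_i(u^l)\Omega_i(v^l)(1-2s_{l-1})(2s_l-1)\,du^l\,dv^l,$$

$$K_i=\prod_{l=1}^k\cos\theta_{I_l},\qquad \theta_I=\int_I\Big[-\delta_i(t)+\sum_{j\sim i}U_{ij}\bar n_j(t)\Big]dt. \tag{2}$$

Integration over $\mu_i$ includes the sums over $k$ and the $s_l$. The empty history has mass one, and the total variation of $\mu_i$ is at most $\cosh\Omega T$.

**Lemma.** For any function $f$ of the occupations,

$$\langle f(n)\rangle=\int f(\eta)\prod_iK_i\,d\mu_i. \tag{3}$$

*Proof.* Expand both propagators of the density matrix in their absolutely convergent Dyson series in the $\Omega_i$. Each term specifies ket and bra occupations $x_i(t),y_i(t)$, which agree at $t=0$ and $t=T$. Put $\bar n=(x+y)/2$ and $q=x-y$. The blips are the intervals on which $q=\pm1$.

A ket flip gives $-i\Omega_i/2$ and a bra flip gives $+i\Omega_i/2$. Opening a blip from occupation $s$ therefore gives $-iq(1-2s)\Omega_i/2$, and closing it to $s'$ gives $iq(2s'-1)\Omega_i/2$. Since $x_ix_j-y_iy_j=q_i\bar n_j+\bar n_iq_j$, the diagonal part of $H$ contributes $\prod_Ie^{-iq_I\theta_I}$. The angles do not depend on the signs $q_I$, so each sign sums to $2\cos\theta_I$. ∎

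Equation (3) makes causality explicit. For a nonempty history, reversing $\eta_i$ changes the sign of $d\mu_i$ and affects only neighbouring blips that end after $v_i$. The two terms cancel unless $\eta_i$ is measured or a later blip detects it.

## 3 Results

### 3.1 Nonequivalent paths

**Theorem 1.** If $M\varepsilon\le\frac12$, then for every graph, protocol and choice of couplings,

$$|C_{ab}|\le(M\varepsilon)^{R+1}\lambda^R,\qquad \Big|C_{ab}-\sum_{\gamma\in\Gamma}C_\gamma\Big|\le(M\varepsilon)^{R+2}\lambda^R. \tag{4}$$

The proof is in Appendix A. At short times, Eq. (4) gives $C_{ab}=O(T^{4R+2})$ and an error $O(T^{4R+4})$. Since $\lambda\le1$, it also applies to arbitrarily strong interactions, with error $O((\Omega T)^{2R+4})$.

The bound (4) is absolute. At a fixed time it becomes much larger than $C_{ab}$ itself as $R$ grows. The next theorem gives relative control at every distance.

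**Theorem 2.** Let $\kappa\ge1$ and assume

$$\Omega_i(t)\ge0,\qquad U_{ij}\ge0,\qquad \delta_i(t)\le-J/\kappa<0,\qquad JT\le1. \tag{5}$$

There are constants $\varepsilon_0,c,\Lambda>0$, depending only on $\Delta$ and $\kappa$, such that for $\varepsilon\le\varepsilon_0$ and all $a\ne b$,

$$C_{ab}=\sum_{\omega:\,a\to b}Z_\omega W_\omega,\qquad (-1)^{|\omega|}W_\omega\ge0 . \tag{6}$$

The sum runs over all walks, and

$$0\le Z_\omega\le\Lambda^{|\omega|-R}e^{cR\varepsilon},\qquad Z_\gamma\ge e^{-cR\varepsilon}\quad(\gamma\in\Gamma). \tag{7}$$

The proof is in Appendix B. The surroundings of a shortest path thus change its weight by only $1+O(\varepsilon)$ per step. On a bipartite graph all walks have the same sign, so

$$(-1)^RC_{ab}\ge e^{-cR\varepsilon}\sum_{\gamma\in\Gamma}|W_\gamma|.$$

Experimental ramps begin at negative detuning [7]. Some restriction on $\delta$ is necessary, because the leading nearest-neighbour correlation after a sudden quench changes sign at $\delta=U/3$ [see Eq. (14)].

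### 3.2 Different lattice geometries

*Hypercubic arrays* – Here the longer walks in Eq. (6) can be summed.

**Theorem 3.** Let $G$ be a box in $\mathbb Z^d$, driven by site-independent $\Omega(t)$ and $\delta(t)$ with $\int_0^T\Omega(t)dt>0$. Suppose that each $U_{ij}>0$ depends only on which lattice hyperplane the bond crosses. Under (5), there are $\varepsilon_0,c>0$, depending only on $d$ and $\kappa$, such that for $\varepsilon\le\varepsilon_0$ and all $a\ne b$,

$$(-1)^RC_{ab}>0,\qquad e^{-cR\varepsilon}\le\frac{C_{ab}}{\sum_{\gamma\in\Gamma}C_\gamma}\le e^{cR\varepsilon}. \tag{8}$$

For constant uniform parameters and fixed $T$, moreover,

$$\ln|C_{ab}|=-2R\ln R+O(R), \tag{9}$$

uniformly in the size of the box.

This covers anisotropic square and cubic arrays, and the open $2\times n$ ladder with unequal rung and leg couplings. The relative error of the law is $O(R\Omega^2T^2)$ up to distances of order $(\Omega T)^{-2}$. At all larger distances the law still gives the exact sign, and it gives $R^{-1}\ln|C_{ab}|$ to within $O(\Omega^2T^2)$.

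*Arbitrary graphs* – The single-path contributions in Ref. [10] include atoms adjacent to the path. We make this dressing systematic by unfolding $G$ into its universal covering tree. The vertices of this tree are the non-backtracking walks starting at $a$, and its parameters are copied from $G$. For such a walk $\omega$ ending at $b$, let $\widetilde C_\omega$ be the correlation on the tree between the root and $\omega$, defined as a limit over finite balls.

**Theorem 4.** Let $\ell$ be the length of the shortest cycle of $G$ and $h=\lceil\ell/2\rceil$. If $M\varepsilon\le\frac12$, then for every protocol

$$\Big|C_{ab}-\sum_\omega\widetilde C_\omega\Big|\le2(M\varepsilon)^{R+h}\lambda^{R+h-2}=O(T^{4R+4h-4}), \tag{10}$$

where the sum is over non-backtracking walks from $a$ to $b$. For every even $\ell$, the exponent is attained by opposite atoms on a ring of length $\ell$.

The bound is proved in Appendix A and its sharpness in Appendix C. Keeping only the shortest walks adds an error $O(T^{4R+6})$, or $O(T^{4R+10})$ on a bipartite graph. On the honeycomb lattice, for example, dressed shortest paths add up to relative order $T^6$ for generic parameters.

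*Square, hexagon and octagon* – For opposite atoms on these rings, the correlation starts at $T^{10}$, $T^{14}$ and $T^{18}$. The two dressed paths first interfere at $T^{12}$, $T^{20}$ and $T^{28}$, respectively. On a square with two bonds $U_1$ and two bonds $U_2$, the interference term is

$$\frac{U_1^2U_2^2\,\Omega^8T^{12}}{129600}. \tag{11}$$

This equals the mismatch $448/58060800$ between the square and chain coefficients tabulated in Appendix A of Ref. [10].

### 3.3 Different quench protocols

The following expressions are derived in Appendix C.

*Sudden quench* – For constant uniform parameters, the term of $C_\gamma$ of lowest order in $T$ and $U$ is

$$\Big(\frac{\Omega T}2\Big)^2\Big(\frac{\Omega^2U\delta\,T^4}{64}\Big)^R\frac{(R+\frac12)_R}{R!\,[(\frac34)_R]^2}, \tag{12}$$

where $(x)_R=x(x+1)\cdots(x+R-1)$. The exponent $4R+2$ is therefore attained for every $R$. For $R=1,2,3$ the numerical coefficients are $1/96$, $5/32256$ and $1/946176$, in agreement with Ref. [9].

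*Perfect blockade* – Take $\delta=0$, constant $\Omega$ and $U\to\infty$, a limit whose short-time series in one dimension was studied in Ref. [13]. Theorem 1 survives this limit, and on every graph

$$C_{ab}=|\Gamma|\,\frac{(-1)^R}{R!}\Big(\frac{\Omega T}2\Big)^{2R+2}+O\big((\Omega T)^{2R+4}\big). \tag{13}$$

*Linear ramp* – Let $\Omega$ be constant and let $\delta$ run linearly from $\delta_0$ to $\delta_f$, with mean $\delta_{\rm avg}$. For neighbours on any graph,

$$C_{ab}=-\frac{\Omega^4T^6}{288}\,U_{ab}\Big[U_{ab}-3\delta_{\rm avg}-\frac{\delta_f-\delta_0}{10}\Big]+O(T^8). \tag{14}$$

The last term in the bracket is absent from the second-order Magnus result [9,10]. The direction of the ramp thus matters already at leading order.

## 4 Conclusion

We have proved the shortest-path superposition law for arbitrary graphs and protocols, and identified the order at which paths interfere. For negative detuning, the law controls the sign and size of the correlations on hypercubic arrays at all distances, within one fixed time interval.

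The results have three limitations. Our constants are not optimized and require pulse areas much smaller than those of Refs. [7,10]. Theorems 2 and 3 do not cover ramps through resonance. Finally, van der Waals tails are omitted, although they compete with multistep paths at very short times [7]. Including these tails in Eq. (6) is a natural next step.

## Appendix A: Proofs of Theorems 1 and 4

*Diagrams* – For two independent copies of the array,

$$C_{ab}=\tfrac12\langle(n_a-n_a')(n_b-n_b')\rangle .$$

Apply Eq. (3) to both copies and put $\mathcal K_i=K_iK_i'$. For a set $X$ of neighbours of $i$, define

$$\mathcal K_i^X=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\,\mathcal K_i|_Y ,$$

where $\mathcal K_i|_Y$ is evaluated with empty histories on the neighbours outside $Y$. Then $\mathcal K_i=\sum_X\mathcal K_i^X$.

Choose $X_i$ for each $i$ and draw an arc $j\to i$ for each $j\in X_i$. The resulting *diagram* $D$ has as vertices $a$, $b$ and the ends of the arcs. All other atoms integrate to one. Hence $C_{ab}=\sum_Dw(D)$, where $w(D)$ depends only on the parameters on $D$. Nonzero contributions have three properties.

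1. *Every vertex has a blip in at least one copy.* Otherwise a factor $\mathcal K_i^X$ or the observable vanishes.
2. *Every vertex has a directed path to $a$ or $b$.* No arc leaves the set of vertices without such a path. If this set is nonempty, reverse the final occupation of the blip that ends last within it. This changes only the sign of the integrand.
3. *$D$ is connected.* Otherwise, by property 2, $a$ and $b$ lie in different components. Exchanging the two copies on the component of $a$ changes only the sign.

Call a vertex with no incoming arc a *source*. We have $0\le1-\mathcal K_i|_Y\le\min\{2,\sum_I\theta_I^2/2\}\le2\lambda$. Hence $|\mathcal K_i^X|\le2^{|X|}\lambda$ for $X\neq\emptyset$, while $|\mathcal K_i^\emptyset|\le1$. The nonempty pairs of histories at a vertex have total variation at most $\cosh^2\Omega T-1=\varepsilon$.

At each vertex, $\sum_X2^{|X|}\le3^\Delta$. There are at most $(e\Delta)^{n-1}$ connected sets of $n$ vertices containing $a$ [14]. Summing a geometric series, we find that the diagrams with at least $n$ vertices and at least $m$ non-sources satisfy

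$$\sum|w(D)|\le(M\varepsilon)^n\lambda^m. \tag{A.1}$$

The factor 2 in $M$ allows the position of $b$ to be summed over as well. This bound also proves that the limits and the sum on the covering tree converge.

*Proof of Theorem 1* – For each vertex other than $a,b$, select the first arc of a shortest directed path to $\{a,b\}$. The selected arcs form two trees rooted at $a$ and $b$, and give each vertex a *route* to its root. Some further arc $e$ joins the two trees.

The arc $e$ and the routes of its ends form a path from $a$ to $b$. On this path, only the starting point of $e$ can be a source. Thus $D$ has at least $R+1$ vertices and $R$ non-sources, which gives the first bound.

If $D$ has exactly $R+1$ vertices, they form a shortest path $\gamma$. Shortest paths have no chords, so these diagrams are precisely those of the isolated chain and sum to $C_\gamma$. Applying (A.1) to the remaining diagrams gives the second bound. ∎

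*Proof of Eq. (10)* – A connected subgraph containing $a$, $b$ and a cycle of length $L\geq\ell$ has at least $R+h$ edges. Indeed, it contains a path from $a$ to $b$ that uses at most $\lfloor L/2\rfloor$ edges of the cycle, and this path has at least $R$ edges.

Diagrams on $G$ whose underlying undirected graph is a tree correspond bijectively to diagrams on the covering tree that project injectively. Their weights agree, so they cancel in Eq. (10). Two classes remain.

If a diagram on $G$ contains a cycle, it has a second unselected edge, carrying an arc $e'$. Take $e$, $e'$ and the routes of their ends. This subgraph is connected and has equally many edges and vertices, so it contains a cycle and has at least $R+h$ vertices. Only the starting points of $e$ and $e'$ can be sources. This class contributes at most $(M\varepsilon)^{R+h}\lambda^{R+h-2}$.

If a diagram on the covering tree has two vertices with the same image, take their routes together with the path through $e$. The projection of this subtree contains $a$, $b$ and a cycle. The subtree therefore has at least $R+h+1$ vertices, of which at most three are sources. This class contributes at most $(M\varepsilon)^{R+h+1}\lambda^{R+h-2}$. ∎

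## Appendix B: Proofs of Theorems 2 and 3

Constants $C,c$ depend only on $\Delta$ and $\kappa$. We extract a walk with a sign-definite weight and treat everything else as a dilute gas of local defects.

*Step 1: Trees* – Atoms with empty histories drop out of Eq. (3). For the others, write $d\mu_i=(2\eta_i-1)d\hat\mu_i$. In $\langle n_an_b\rangle$ we have $\eta_a=\eta_b=1$. For any other atom, the sum over $\eta_i$ is the difference of $\prod_{j\sim i}K_j$ between $\eta_i=1$ and $\eta_i=0$. We telescope this difference over the neighbours, a device familiar from Weitz's tree recursion [15].

Give $a$ the colour A and $b$ the colour B, and treat the other atoms in order of decreasing $v_i$. List the neighbours with $v_j>v_i$, colour B first and within each colour in a fixed order of the sites. In each telescoped term, the difference acts on a single neighbour, the *parent* of $i$. Neighbours listed before the parent see $\eta_i=1$, and those after it see $\eta_i=0$. Give $i$ the colour of its parent.

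Thus $\langle n_an_b\rangle$ is a sum over two disjoint trees rooted at $a$ and $b$. Each vertex $j$ carries $d\hat\mu_j$ and a factor $k_j$, which is $K_j$ with one difference for each child. In particular, $|k_j|\le2^\Delta$. The ordering implies:

(∗) Roots are seen with $\eta=1$. B-vertices see A-vertices with $\eta=1$. A-vertices see non-root B-vertices with $\eta=0$.

We may sum freely over neighbouring parents of the same colour, since a term vanishes unless every parent ends later than its children. The averages $\langle n_a\rangle$ and $\langle n_b\rangle$ are the same sums with one tree.

*Step 2: Interpolation* – Now allow the trees to overlap, so that a site $x$ may carry two vertices $x_A,x_B$ with separate histories. For a set $S$ of ordered pairs of neighbours, let $F(S)$ be the sum over all pairs of trees under the following rules. Neighbours of the same colour enter each other's angles as before. Vertices $x_A,y_B$ enter each other's angles, according to (∗), exactly when $(x,y)\in S$. If $(x,y)\in S$ and both vertices are present, two events are forbidden:

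- $O_1$: $x_B$ is a child of $y_B$.
- $O_2$: $y=b$ and $b_A$ is a child of $x_A$.

Then $F(\emptyset)=\langle n_a\rangle\langle n_b\rangle$. When $S$ contains all pairs, every overlap is forbidden and $F(S)=\langle n_an_b\rangle$. Adding the pairs one at a time writes $C_{ab}$ as a sum of increments.

The increment for $e=(x,y)$ involves only trees containing $x_A$ and $y_B$. Let $k_x^\pm,k_y^\pm$ be their factors with and without the interaction across $e$. Apart from the other factors and the constraints from earlier pairs, the integrand is

$$\big[(k_y^+-k_y^-)k_x^--\mathbf 1_{O_1}k_x^+k_y^+\big]+\big[(k_x^+-k_x^-)k_y^+-\mathbf 1_{O_2\setminus O_1}k_x^+k_y^+\big]. \tag{B.1}$$

In the first bracket we call $x_A$ the *tail* and $y_B$ the *head*. In the second the roles are reversed. We call the terms containing an indicator *overlap terms*.

*Step 3: Skeletons* – The branches from $x_A$ to $a$ and from $y_B$ to $b$, joined by $e$, form a walk $\omega$. Each of its vertices except the tail has one distinguished difference in its factor:

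- For a vertex other than the head, it is the difference due to its child on the branch.
- For the head, it is $k^+-k^-$. In an overlap term it is instead the difference due to the child named in $O_1$ or $O_2$. This *extra child* sits on the site of the tail and belongs to neither branch.

Telescope the distinguished difference of $j$ over its blips, so that it acts on one marked blip. Let $u_j$ be the start of that blip. For the tail, let $u_j$ be its first flip time; in an overlap term, use the earliest flip of the tail and the extra child together. A *skeleton* consists of $\omega$, the position of $e$ on it, the choice of tail, and the times $u_j<v_j$.

The *bare term* of a skeleton has no further vertices and only the blip $[u_j,v_j]$ on each vertex. Unless it is forbidden by an earlier pair, it equals $(-1)^{|\omega|}d\nu_\omega$, where

$$d\nu_\omega=\cos\theta_{\rm tail}\prod_{j\ne{\rm tail}}f_j\ \prod_j\tfrac12\Omega_j(u_j)\Omega_j(v_j)\,du_j\,dv_j, \tag{B.2}$$

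$$f_j=\cos\theta_j-\cos(\theta_j+\varphi_j),\qquad\varphi_j=U\int_{u_j}^{v_j}\chi_j\,dt .$$

Here $U$ is the coupling of the relevant bond. For the head, $\chi_j=\bar n_{\rm tail}$, with the final occupation fixed by (∗). Otherwise $\chi_j=\mathbf 1_{t>v_i}$, where $i$ is the child of $j$.

At most $2\Delta$ vertices enter any angle. By (5), every angle that occurs therefore satisfies $J|I|/\kappa\le\theta_I\le J|I|\le1$. Consequently $\cos\theta_{\rm tail}\ge\frac12$ and

$$\frac J{2\kappa}(v_j-u_j)\varphi_j\le f_j\le J(v_j-u_j)\varphi_j. \tag{B.3}$$

In particular, $\nu_\omega$ is a nonnegative measure.

*Step 4: Pointwise comparison* – Consider any other term with the same skeleton. The marked blip of $j$ lies in $[u_j,v_j]$. The distinguished difference shifts its angle by at most $2\varphi_j$, for the following reasons.

- For a child on the branch, the relevant profile is still $\mathbf 1_{t>v_i}$.
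- For the head in a non-overlap term, the profile of the tail is at most twice its bare profile.
- In an overlap term, the extra child ends after $u_{\rm tail}$. By (∗), the bare tail is seen with $\eta=1$, so its profile is at least $\frac12$ for all $t>u_{\rm tail}$.

The remaining differences cost at most $2^\Delta$. By (B.3), the factor of $j$ is thus bounded in modulus by $2^{\Delta+2}\kappa f_j$. The factor of the tail is at most $2^{\Delta+1}$ times its bare value. If the bare term vanishes or is forbidden, the same holds for every term with that skeleton.

*Step 5: Defects* – Fix a skeleton with a nonzero bare term. Call a site a *defect* if it carries a vertex outside the skeleton, or a skeleton vertex with more than one blip. An overlap term is recorded by an additional label on the site of the tail, which is then a defect.

Each defect has at least two flip times besides the fixed $u_j,v_j$. Integrating these, and summing over occupations, parents, marks and labels, gives a total variation at most $C\varepsilon$ relative to the bare measure.

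Every factor and constraint involves only one site and its neighbours. Group the defects into *polymers* $P$ by linking defects at distance at most two. The ratio to the bare term then factorizes over polymers. The sum of all terms with this skeleton is the bare term times

$$\mathcal Z=\sum_{\{P\}\ {\rm compatible}}\ \prod_P\zeta(P),\qquad|\zeta(P)|\le(C\varepsilon)^{|P|}.$$

Polymers are compatible if their distance exceeds two. The bound on $\zeta$ follows from Step 4, since each defect changes boundedly many factors. The activities $\zeta(P)$ are real. They vanish unless $P$ comes within distance one of the skeleton, since otherwise the last-ending vertex in $P$ has no later parent.

We use the Kotecký–Preiss theorem [16]. It states that if $\alpha\ge0$ and

$$\sum_{P'\text{ incompatible with }P}|\zeta(P')|e^{\alpha(P')}\le\alpha(P)\quad\text{for all }P,$$

then $\mathcal Z\ne0$ and $\ln\mathcal Z$ is given by its convergent cluster series. Moreover, the clusters incompatible with $P$ have total absolute weight at most $\alpha(P)$.

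Take $\alpha(P)=c\varepsilon|P|$. The left side is at most

$$|P|(\Delta^2+1)\sum_{n\ge1}(e\Delta^2)^{n-1}(C\varepsilon e^{c\varepsilon})^n,$$

so the condition holds for large $c$ and small $\varepsilon_0$. Every contributing cluster is incompatible with a single-site polymer on the skeleton. The cluster series is real, so

$$e^{-c\varepsilon(|\omega|+1)}\le\mathcal Z\le e^{c\varepsilon(|\omega|+1)},\qquad C_{ab}=\sum_\omega(-1)^{|\omega|}\int\mathcal Z\,d\nu_\omega. \tag{B.4}$$

The integral includes the sum over the position of $e$ and the choice of tail.

*Step 6: Comparison with the isolated chain* – On an isolated chain, the lowest order in the drive consists exactly of the bare terms of the direct path. Their total mass is therefore $(-1)^{|\omega|}W_\omega\ge0$. A shortest path in $G$ has no chords or repeated sites, so it has the same bare terms. Hence $\int d\nu_\gamma=|W_\gamma|$ for $\gamma\in\Gamma$.

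For a longer walk, some skeletons may be absent. In the others, the $\varphi_j$ agree with those of the chain. The angles differ only at positions $s$ for which $\omega_s\sim\omega_t$ with $|t-s|\ge2$. By (B.3), each such position costs a factor at most $2\kappa$.

There are at most $4(|\omega|-R)$ such positions. Indeed, $g(t)=t-{\rm dist}(a,\omega_t)$ is nondecreasing and runs from $0$ to $|\omega|-R$. Each such pair $s<t$ has $g(t)-g(s)\ge(t-s)/2$. Choosing intervals $[s,t)$ greedily from the left covers all lower endpoints by disjoint intervals of total length at most $2(|\omega|-R)$. The upper endpoints are covered likewise from the right.

Hence $\int d\nu_\omega\le(2\kappa)^{4(|\omega|-R)}|W_\omega|$. Together with (B.4), this proves Theorem 2. ∎

*Proof of Theorem 3* – With site-independent drives, $W_\omega$ depends only on the sequence of couplings. We claim that deleting one entry from a sequence of length at least two gives a sequence $\omega'$ with

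$$|W_\omega|\le C\varepsilon|W_{\omega'}|. \tag{B.5}$$

To see this, map each skeleton of the longer chain to one of the shorter chain by removing an atom.

1. If the deleted bond joins a child $i$ to its parent $j$, remove $j$ and put $i$ in its place. Since $v_i<v_j$, no surviving $\varphi$ decreases. This includes the case in which $i$ becomes a root, by (∗).
2. If the deleted bond is $e=(x,y)$ with $y\ne b$, remove $y$. Make $x$ the tail and the parent of $y$ the head. For either original choice of tail, a nonzero weight requires $v_y>u_x$. Thus $\bar n_x\ge\frac12\mathbf 1_{t>v_y}$, and the new head loses at most half of its $\varphi$.
3. If the deleted bond is $e=(x,b)$, remove $b$. Make $x$ both the B-root and the tail, with its former parent as head. Since $\bar n_x\ge\mathbf 1_{t>v_x}$, the $\varphi$ of that parent does not decrease.

The discarded factors are at most one, and the times of the removed atom integrate to at most $\varepsilon$. Only boundedly many other factors change, and (B.3) controls each of them. The map is boundedly many-to-one on the choices of $e$ and tail. This proves (B.5).

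Now take a walk of $R+m$ steps. Its first crossings of the $R$ hyperplanes separating $a$ from $b$, taken in order, define a shortest path $\gamma$ with the same couplings as those crossings. Thus $|W_\omega|\le(C\varepsilon)^m|W_\gamma|$. At most $\binom{R+m}m(2d)^m$ walks yield a given $\gamma$. The box is bipartite, so Theorem 2 gives, after decreasing $\varepsilon_0$,

$$e^{-cR\varepsilon}\le\frac{C_{ab}}{\sum_\gamma W_\gamma}\le e^{cR\varepsilon}(1-2d\Lambda C\varepsilon)^{-R-1}.$$

Each $W_\gamma$ is nonzero by (B.2) and (B.3). The case $d=1$ gives the same kind of bounds for $C_\gamma/W_\gamma$, and Eq. (8) follows.

For constant uniform parameters, the term of $|W_\gamma|$ of lowest order in $T$ and $U$ is obtained from (B.2) by replacing $f_j$ with $|\delta|(v_j-u_j)\varphi_j$ and $\cos\theta_{\rm tail}$ with one. By (B.3), $|W_\gamma|$ is therefore within a factor $C^{\pm R}$ of the modulus of Eq. (12). Stirling's formula and $1\le|\Gamma|\le d^R$ give Eq. (9). ∎

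## Appendix C: Analytic expressions

*Sudden quench* – Use the diagrams of Appendix A. At lowest order in $T$, each vertex has one blip. All blips lie in the same copy, and the two choices of copy cancel the factor $\frac12$. At lowest order in $U$, each bond carries one arc and enters linearly. On a chain, property 2 forces the arcs to point away from a single source.

The one-blip histories of the source give

$$\int\bar n(t)\bar n(t')\,d\mu=\rho_0(t)\rho_0(t'),\qquad\rho_0(t)=\Omega t/2.$$

At each subsequent vertex, the term of $\cos\theta$ proportional to $U\delta$ is $U\delta(v-u)\int_u^v\bar n\,dt$. Summing over its final occupation passes on the profile $\mathbf 1_{t>v}$. Therefore

$$\rho_{m+1}(t)=\frac{\Omega^2U\delta}2\int_{0<u<v<t}(v-u)\int_u^v\rho_m(s)\,ds\,du\,dv .$$

The triple integral maps $t^k$ to $t^{k+4}/[2(k+2)(k+3)]$, so

$$\rho_m(t)=\frac{\Omega t}2\,\frac{(\Omega^2U\delta\,t^4/64)^m}{m!\,(\frac34)_m}.$$

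Summing over the position of the source gives $\sum_{m=0}^R\rho_m(T)\rho_{R-m}(T)$. The Chu–Vandermonde identity turns this into Eq. (12).

*Even rings* – Let $a,b$ be opposite atoms on a ring of length $2R$, with constant uniform parameters. By Appendix A, the order $T^{8R-4}$ in Eq. (10) comes only from diagrams that cover the ring and have two sources.

Consider the coefficient of $U^{2R}$, for which each bond carries one arc. An oriented ring with two sources has two sinks, and these must be $a$ and $b$. There is thus one source inside each half. Each sink contributes $-\varphi\varphi'$, where $\varphi,\varphi'$ are the angle shifts due to its two neighbours. The resulting term is

$$\frac{\Omega^4U^4}4\int du_a\,dv_a\,du_b\,dv_b\,\Big[\sum_{m=0}^{R-2}\int_{u_a}^{v_a}\!\rho_m\int_{u_b}^{v_b}\!\rho_{R-2-m}\Big]^2,$$

with $0<u_a<v_a<T$ and $0<u_b<v_b<T$. This is a strictly positive multiple of $\Omega^{4R}U^{2R}\delta^{2R-4}T^{8R-4}$, which proves the sharpness in Theorem 4.

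For $R=2$, use $\int_{0<u<v<1}(v^2-u^2)^2\,du\,dv=4/45$ and replace $U^4$ by the product of the four couplings. This gives Eq. (11).

*Perfect blockade* – As $U\to\infty$, the Dyson terms lose their phases and are restricted to ket and bra configurations without adjacent excitations. Label the chain $0,\dots,R$ and give each atom its own $\Omega_i$. The correlation is even in each $\Omega_i$ and vanishes if any of them does, so its leading term is proportional to $\prod_i\Omega_i^2$. Write

$$C_\gamma=\sum_{X\ne\emptyset}\langle\emptyset|n_0(T)|X\rangle\langle X|n_R(T)|\emptyset\rangle,$$

where $X$ is the set of excited atoms.

Each nested commutator in $n_0(T)$ involves the drives of an initial segment of the chain, and each in $n_R(T)$ those of a final segment. In both matrix elements, the power of $\Omega_i$ is odd exactly when $i\in X$. In the leading term, $X$ is therefore the intersection of the two segments. The blockade forces $X=\{m\}$ for a single atom $m$.

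In $\langle\emptyset|n_0(T)|\{m\}\rangle$, atom $m$ starts inside a blip, and each of the atoms $0,\dots,m-1$ has one blip. Cancellation of final occupations requires $v_m<\dots<v_0$. The blockade then forces $\eta_j=0$ for $j\ge1$, which gives a minus sign for each step. Overlapping neighbouring blips must have opposite $q$, which halves their weight.

If successive blips end at $w<v$, integrating the start of the later one thus gives $(v-w)+w/2$. The density of end times obeys

$$p_0=1,\qquad p_{k+1}(v)=-\frac{\Omega^2}2\int_0^v\Big(v-\frac w2\Big)p_k(w)\,dw,$$

with solution $p_k(v)=(2k+1)(-\Omega^2v^2/8)^k/k!$. The matrix element is

$$\beta_m=\frac{i\Omega}2\int_0^Tp_m\,dv=\frac{i\Omega T}2\,\frac{(-\Omega^2T^2/8)^m}{m!}.$$

Hence $\sum_m\beta_m\beta_{R-m}^*=(-1)^R(\Omega T/2)^{2R+2}/R!$, and Theorem 1 gives Eq. (13).

*Linear ramp* – By Theorem 1, two atoms suffice. At order $\Omega^4$,

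$$\langle n_an_b\rangle=(\Omega T/2)^4\,|\mathbb E\,e^{i\Phi}|^2,\qquad\Phi=\phi(r_1)+\phi(r_2)-U\min(r_1,r_2),$$

where $r_1,r_2$ are independent and uniform on $[0,T]$, and $\phi(r)=\int_{T-r}^T\delta\,dt$. The product $\langle n_a\rangle\langle n_b\rangle$ is the same expression with $U=0$. Now $|\mathbb E\,e^{i\Phi}|^2=1-{\rm Var}\,\Phi+O(T^4)$, and

$${\rm Var}\min(r_1,r_2)=\frac{T^2}{18},\qquad{\rm Cov}\big(\phi(r_1),\min(r_1,r_2)\big)=T^2\Big(\frac{\delta_{\rm avg}}{24}+\frac{\delta_f-\delta_0}{720}\Big).$$

Substitution gives Eq. (14).
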